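# Arbitrage, superhedging and optimal trading in propagator models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study markets with linear transient price impact given by an arbitrary positive definite propagator. No spread, temporary impact or admissibility constraint is assumed. We show that trading profits are bounded in probability if and only if the unaffected price is a good integrator for the impact energy. Under this condition alone we prove closedness of the attainable claims, a superhedging duality and existence of utility maximizers. For the kernel $t^{-\gamma}$ the condition holds exactly when the price paths lie in the Sobolev space $W^{(1-\gamma)/2,2}$. We give a sharp condition on the kernel for such a pathwise criterion to be valid.

## 1. Introduction

In a market with unaffected price $S$ and decay kernel $G$, a trader who buys at the rate $u$, and who starts and ends without a position, earns

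$$V(u)=-\int_0^T\Big(S_t+\int_0^tG(t-s)u_s\,ds\Big)u_t\,dt=I(u)-\tfrac12\|u\|^2 .$$

Here $I(u)=-\int_0^TS_tu_t\,dt$ is the *gain* and $\|u\|^2=\iint G(|t-s|)u_su_t\,ds\,dt$ is the *energy* of $u$. This is the linear *propagator model* of Bouchaud et al. [5] and Gatheral [11]. The exponential kernel gives the model of Obizhaeva and Wang [22] without spread, while empirical work favours power laws.

We develop the arbitrage theory of this model. We determine for which $S$ profits stay bounded, which claims can be superhedged at which price, and when optimal strategies exist.

Guasoni and Rásonyi [13] raised these questions for continuous-time markets with price impact and answered them for temporary impact. Bank and Dolinsky [2] obtained a superhedging duality for transient impact with exponential resilience, in a model where purchases and sales both widen a spread. Both works rest on a pathwise estimate: bounded losses force bounded turnover. In the propagator model purchases and sales offset each other, and this estimate fails. For a Brownian price and an exponential kernel there is no pathwise bound on profits either. To our knowledge, the questions have remained open for this model.

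Our first contribution is an answer for every positive definite propagator, in any dimension and for any information flow. We call $S$ *viable* if profits are bounded above in probability. Theorem 3.2 shows that this holds if and only if gains of strategies with energy at most one are bounded in probability. Viability alone gives closedness of the attainable claims and a superhedging duality with attainment (Theorem 4.1). It also gives optimal strategies (Theorem 4.3).

The proofs start from a way to stop a strategy. Liquidation takes time, but the energy splits into orthogonal pieces that become known one after another. One can therefore stop before the energy exceeds a given level and then liquidate at least cost. This replaces the pathwise estimate by an estimate in probability. A one-sided bound on profits then yields convergent convex combinations of strategies, and it also rules out doubling under the pricing measures.

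Our second contribution is to identify the viable prices.

- For $G(t)=t^{-\gamma}$ with $0<\gamma<1$, an adapted càdlàg price is viable if and only if its paths lie in $W^{(1-\gamma)/2,2}(0,T)$. More generally, for sufficiently singular convex kernels, an adapted trader can earn unbounded profits with vanishing losses on exactly the event where a clairvoyant trader can (Theorem 4.5).
- The singularity condition is also necessary among completely monotone kernels of at most power growth (Theorem 4.6).
- For exponential kernels, the viable continuous prices are the Itô processes with square integrable drift and pathwise bounded volatility (Theorem 4.9).
- For a kernel of order $s$ (Section 4.3), fractional Brownian motion is viable if and only if $H=1/2$ or $H>s$ (Theorem 4.10).

Earlier work on general kernels mostly concerns expected costs and other linear-quadratic criteria. Gatheral, Schied and Slynko [12] minimize the energy for martingale prices. Abi Jaber and Neuman [1] add a signal. Forde, Sánchez-Betancourt and Smith [10] and Smerlak [23] use fractional calculus for power laws. For the exponential kernel and square integrable semimartingale prices, Lorenz and Schied [18] show that expected costs are bounded below exactly when the drift has a square integrable density. See also [3, 20] for discrete time and [4] for superhedging in a Markovian model.

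We borrow several techniques. Viability is modelled on the absence of unbounded profits in [17]. Theorem 3.2 uses the Nikishin–Maurey factorization argument [19]. The compactness argument adapts Delbaen and Schachermayer [6]. Drapeau, Heyne and Kupper [9] combine it with stopping in a similar way to construct minimal supersolutions of BSDEs. The cutoff estimate in Theorem 4.5 is of Helson–Szegő type [14]. Throughout, impact is linear and deterministic, so the models of [2, 13] are not special cases of ours.

Section 2 fixes notation. Section 3 introduces the model and characterizes viability. Section 4 contains the existence and duality theorems and the explicit criteria.

## 2. Setting and notation

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfying the usual conditions. The symbol $E$ without subscript refers to $P$. The space $L^0$ of random variables carries the topology of convergence in probability. A set $K\subset L^0$ is *bounded above in probability* if $\sup_{f\in K}P[f>\lambda]\to0$ as $\lambda\to\infty$.

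Time integrals without limits run over $[0,T]$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. The Fourier transform is $\hat f(\omega)=\int_{\mathbb R}f(t)e^{-i\omega t}dt$. For $0<s<1$, the space $W^{s,2}(0,L)$ consists of the $z\in L^2(0,L)$ with

$$\int_0^L\!\!\int_0^L\frac{|z_x-z_y|^2}{|x-y|^{1+2s}}\,dx\,dy<\infty .$$

These are the restrictions of functions on $\mathbb R$ with $\int(1+\omega^2)^s|\hat z|^2d\omega<\infty$; see [8].

We use two classical results.

- **Yan's theorem** [24]. Let $P'$ be a probability measure. If $K\subset L^1(P')$ is convex, contains $0$ and is bounded above in probability, then $\sup_{f\in K}E_Q[f]<\infty$ for some $Q\sim P'$ with bounded density.
- **Lemma A1.1 of [6].** For nonnegative random variables $f_n$ there are $g_n\in\operatorname{conv}\{f_n,f_{n+1},\dots\}$ that converge almost surely in $[0,\infty]$.

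## 3. Trading with transient price impact

### 3.1. Definitions

Let $D$ be the space of step functions $h:[0,T]\to\mathbb R^d$ with $\int h\,dt=0$. Let $D_t$ consist of those that vanish on $[0,t]$. A *simple strategy* is a trading rate

$$u=\sum_ku_k1_{(t_k,t_{k+1}]},\qquad \int u\,dt=0,$$

on a finite deterministic grid, where $u_k$ is bounded and $\mathcal F_{t_k}$-measurable. Its *position* is $X_t=\int_0^tu_s\,ds$. The space $\mathcal S$ of simple strategies is spanned by the products $\xi h$ with $\xi\in L^\infty(\mathcal F_t)$ and $h\in D_t$. To see this, subtract from each $1_{(t_k,t_{k+1}]}$ the multiple of the last indicator that has the same integral.

The *impact operator* is a bounded linear operator $A$ on $L^2([0,T];\mathbb R^d)$. A typical example is $(Au)_t=\Lambda u_t+\int_0^tG(t,s)u_s\,ds$, where $\Lambda=0$ is allowed. We always assume the strict form of absence of price manipulation [15]:

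**(Pos)** $\ \|h\|^2:=2\int h\cdot Ah\,dt>0$ for all nonzero $h\in D$.

Let $\mathcal H$ be the Hilbert space obtained by completing $D$ in this norm. For $z\in L^2$ put

$$|z|_*=\sup\Big\{\int z\cdot h\,dt:\ h\in D,\ \|h\|\le1\Big\}\in[0,\infty].$$

Fix an orthonormal sequence $(h_i)\subset D$ whose span is $L^2$-dense in $D$. Then

$$|z|_*^2=\sum_i\Big(\int z\cdot h_i\,dt\Big)^2.\tag{3.1}$$

The *unaffected price* $S$ is a measurable $\mathbb R^d$-valued process with $\int|S|^2dt<\infty$ almost surely. Until Section 4.2 it need not be adapted. For $u\in\mathcal S$ set

$$I(u)=-\int S\cdot u\,dt,\qquad V(u)=I(u)-\tfrac12\|u\|^2.$$

We have $V(u)\le\frac12|S|_*^2$, and the right-hand side is the supremum of the profits of a trader who knows the whole path. We also have

$$V\Big(\frac{u+v}2\Big)=\frac{V(u)+V(v)}2+\frac18\|u-v\|^2.\tag{3.2}$$

We call $S$ *viable* if $\{V(u):u\in\mathcal S\}$ is bounded above in probability.

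Let $Q\ll P$ be a probability measure with $E_Q\int|S|^2dt<\infty$, and put

$$\alpha(Q)=\sup_{u\in\mathcal S}E_Q[V(u)]\in[0,\infty].$$

A process $Z\in L^2(Q\otimes dt)$, not necessarily adapted, is *consistent under $Q$* if there is a $Q$-martingale $(M_t)_{t<T}$ with

$$E_Q[S_t-Z_t\mid\mathcal F_t]=M_t\quad\text{for almost every }t.$$

We call $Q$ a *control measure* if $Q\sim P$ and, for some constant $C$,

$$E_Q[I(u)^2]\le C\,E[\|u\|^2]\quad\text{for all }u\in\mathcal S.\tag{3.3}$$

An equivalent measure with bounded density relative to a control measure is again a control measure.

### 3.2. General properties

The first lemma provides the stopping operation.

**Lemma 3.1.** *For $u\in\mathcal S$ and $r>0$ there is $u^r\in\mathcal S$ with $\|u^r\|\le\|u\|\wedge r$ and $u^r=u$ on $\{\|u\|\le r\}$.*

*Proof.* Write $u$ as a sum of products $\xi h$. Take a grid $0=t_0<\dots<t_n=T$ containing all the times and breakpoints involved. Let $F_k$ be the space of functions in $D_{t_k}$ that are constant on the grid cells, so that $F_0\supset\dots\supset F_{n-1}=\{0\}$.

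Let $v_k$ be the projection of $u$ onto $F_k\ominus F_{k+1}$, orthogonal with respect to the energy. This projection annihilates the terms $\xi h$ that start at $t_{k+1}$ or later. Hence $v_k$ is bounded and $\mathcal F_{t_k}$-measurable. Since $u=\sum v_k$ and $\|u\|^2=\sum\|v_k\|^2$, we may take

$$u^r=\sum_kv_k\,1_{\{\|v_0\|^2+\dots+\|v_k\|^2\le r^2\}}.\qquad\square$$

**Theorem 3.2.** *The following are equivalent.*

1. *$S$ is viable.*
2. *The set $\{I(u):u\in\mathcal S,\ \|u\|\le1\}$ is bounded in probability.*
3. *There is a control measure.*

*Proof.* (1)⇒(2). If $\|u\|\le1$, then $|I(u)|\le\max\{V(u),V(-u)\}+\frac12$.

(2)⇒(3). Let $\delta(\lambda)$ be the supremum of $P[|I(u)|>\lambda]$ over $u\in\mathcal S$ with $\|u\|\le1$. Then $\delta(\lambda)\to0$ as $\lambda\to\infty$, and Lemma 3.1 gives

$$P[|I(u)|>\lambda]\le P[\|u\|>r]+\delta(\lambda/r),\qquad u\in\mathcal S.\tag{3.4}$$

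Let $K$ be the convex set of finite sums $\sum I(u_i)^2$ with $u_i\in\mathcal S$ and $\sum E\|u_i\|^2\le1$. Take independent random signs $\varepsilon_i$ on an auxiliary space. By the Paley–Zygmund inequality, for real numbers $a_i$ we have $(\sum\varepsilon_ia_i)^2\ge\frac12\sum a_i^2$ with probability at least $1/12$. Apply (3.4) to $\sum\varepsilon_iu_i$ and average over the signs. This gives

$$P\Big[\sum I(u_i)^2>2\lambda^2\Big]\le12\big(r^{-2}+\delta(\lambda/r)\big).$$

Thus $K$ is bounded in probability. Choose $P'\sim P$ with $E_{P'}\int|S|^2dt<\infty$. Then $K\subset L^1(P')$, and Yan's theorem yields (3.3).

(3)⇒(1). Let $\lambda>0$ and $k\ge1$. On $\{2^{k-1}<\|u\|\le2^k\}$, the inequality $V(u)>\lambda$ implies $I(u^{2^k})>\lambda+4^k/8$. Treating $\{\|u\|\le1\}$ in the same way, we get from (3.3)

$$Q[V(u)>\lambda]\le\frac C{\lambda^2}+\sum_{k\ge1}\frac{C4^k}{(\lambda+4^k/8)^2}.$$

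The right-hand side does not depend on $u$ and tends to zero as $\lambda\to\infty$. $\square$

In particular, viability is unchanged when the energy norm is replaced by an equivalent one.

Let $\mathcal A$ be the closure of $\mathcal S$ under convergence in probability in $\mathcal H$. Its elements are called *strategies*. If $S$ is viable, (3.4) shows that $I$ extends uniquely to a continuous linear map $\mathcal A\to L^0$. Then $V$ is continuous on $\mathcal A$, satisfies (3.2) and is bounded above in probability.

The space $\mathcal A$ contains every progressively measurable rate with square integrable paths and zero integral. Indeed, approximate the rate on $[0,T-\varepsilon]$ by step rates, liquidate at constant speed afterwards, and let $\varepsilon\downarrow0$.

**Lemma 3.3.** *Let $Q\ll P$ with $E_Q\int|S|^2dt<\infty$. With the convention $\min\varnothing=\infty$,*

$$\alpha(Q)=\min\big\{\tfrac12E_Q|Z|_*^2:\ Z\text{ is consistent under }Q\big\}.$$

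*Proof.* We first show that $Z\in L^2(Q\otimes dt)$ is consistent if and only if $Y=S-Z$ satisfies

$$E_Q\int Y\cdot u\,dt=0\quad\text{for all }u\in\mathcal S.\tag{3.5}$$

Consistency gives (3.5) for each product $\xi h$, because $\int h\,dt=0$. Conversely, (3.5) implies that

$$M_s=E_Q\Big[\frac1{b-a}\int_a^bY_t\,dt\,\Big|\,\mathcal F_s\Big]$$

does not depend on the choice of $s\le a<b\le T$. Hence $M$ is a martingale. Taking $a=s$ and $b\downarrow s$, Lebesgue differentiation in $L^1(Q)$ gives $M_s=E_Q[Y_s\mid\mathcal F_s]$ for almost every $s$.

If $Z$ is consistent, then $E_QV(u)=E_Q[-\int Z\cdot u\,dt-\frac12\|u\|^2]\le\frac12E_Q|Z|_*^2$.

Now suppose $\alpha(Q)<\infty$. Replacing $u$ by its multiples gives

$$|E_QI(u)|\le\big(2\alpha(Q)\,E_Q\|u\|^2\big)^{1/2},\qquad u\in\mathcal S.\tag{3.6}$$

So there is $\zeta\in L^2(Q;\mathcal H)$ with $E_QI(u)=E_Q\langle\zeta,u\rangle$ and $E_Q\|\zeta\|^2\le2\alpha(Q)$. The inclusion of $D$ in $\mathcal H$ is continuous for the $L^2$-norm. Its adjoint, applied to $-\zeta$, gives $Z\in L^2(Q\otimes dt)$ with $\int Z\cdot h\,dt=-\langle\zeta,h\rangle$ for $h\in D$. This $Z$ satisfies (3.5) and $|Z|_*=\|\zeta\|$. $\square$

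A lower bound on profits gives compactness.

**Proposition 3.4.** *Let $S$ be viable, and let $(u_n)\subset\mathcal A$ satisfy $f:=\inf_nV(u_n)>-\infty$ almost surely. Then there are $v_n\in\operatorname{conv}\{u_n,u_{n+1},\dots\}$ that converge in probability to some $u\in\mathcal A$.*

*Proof.* On $K_n=\operatorname{conv}\{u_n,u_{n+1},\dots\}$ we have $V\ge f$, so $J(v)=E[e^{f-V(v)}]\le1$. The numbers $j_n=\inf_{K_n}J$ increase to a limit $j$. Choose $v_n\in K_n$ with $J(v_n)\le j_n+1/n$.

For $m\ge n$ put $Y_{n,m}=\exp\big(f-\frac12V(v_n)-\frac12V(v_m)\big)$. By convexity, $E[Y_{n,m}]\le j+1/n$. By (3.2) and $J((v_n+v_m)/2)\ge j_n$,

$$E\big[Y_{n,m}\big(1-e^{-\|v_n-v_m\|^2/8}\big)\big]\le j-j_n+1/n\longrightarrow0.$$

By viability, the variables $1/Y_{n,m}$ are bounded in probability. Hence $(v_n)$ is Cauchy in probability. $\square$

The last lemma shows that doubling does not pay under a control measure.

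**Lemma 3.5.** *Let $Q$ be a control measure, and let $u\in\mathcal A$ satisfy $V(u)^-\in L^1(Q)$. Then $E_QV(u)\le\alpha(Q)$.*

*Proof.* Take $u_n\in\mathcal S$ with $u_n\to u$ and $I(u_n)\to I(u)$ almost surely. Put

$$B_r=\{\|u\|<r\},\qquad q(r)=Q[B_r^c],\qquad\eta(r)=E\big[1\wedge(\|u\|/r)^2\big].$$

The function $\eta$ decreases to zero. On $B_r$ we have $u_n^r=u_n$ for large $n$. By (3.3) and Fatou's lemma,

$$E_Q[I(u)^2;B_r]\le\limsup_nE_Q[I(u_n^r)^2]\le Cr^2\eta(r).\tag{3.7}$$

On $\{r\le\|u\|<2r,\ V(u)>-r^2/4\}$ we have $I(u)>r^2/4$. By (3.7) at level $2r$, this event has $Q$-probability at most $64C\eta(2r)/r^2$. Summing over the levels $2^kr$, $k\ge0$, we obtain

$$q(r)\le Q[V(u)\le-r^2/4]+86\,C\eta(r)/r^2.$$

Since $V(u)^-$ is integrable, $r^2q(r)\to0$.

The sequence $(V(u_n^r))_n$ is bounded in $L^2(Q)$ and converges to $V(u)$ on $B_r$. Split the expectation in $E_QV(u_n^r)\le\alpha(Q)$ along $B_r$, and use the Cauchy–Schwarz inequality on $B_r^c$. As $n\to\infty$ this gives

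$$E_Q[V(u);B_r]\le\alpha(Q)+\big(C\eta(r)\,r^2q(r)\big)^{1/2}+\tfrac12r^2q(r).$$

Let $r\to\infty$. $\square$

## 4. Existence, duality and criteria for viability

### 4.1. Superhedging and optimal strategies

For viable $S$ and $\xi\in L^0$ put

$$\mathcal C=\{f\in L^0:f\le V(u)\text{ for some }u\in\mathcal A\},\qquad\pi(\xi)=\inf\{x\in\mathbb R:\xi-x\in\mathcal C\}.$$

Let $\mathcal D$ be the set of pairs $(Q,Z)$ such that $Q$ is a control measure, $Z$ is consistent under $Q$, and $E_Q|Z|_*^2<\infty$.

**Theorem 4.1.** *Let $S$ be viable. Then $\mathcal C$ is convex and closed in $L^0$, and $\mathcal D\ne\varnothing$. For every $\xi\in L^0$,*

$$\pi(\xi)=\sup\Big\{E_Q[\xi]-\tfrac12E_Q|Z|_*^2:\ (Q,Z)\in\mathcal D,\ \xi\in L^1(Q)\Big\}>-\infty.\tag{4.1}$$

*If $\pi(\xi)<\infty$, then $\pi(\xi)+V(u)\ge\xi$ for some $u\in\mathcal A$.*

*Proof.* *Step 1. Closedness.* Convexity follows from (3.2). Let $f_n\le V(u_n)$ and $f_n\to f$ in $L^0$. Passing to a subsequence, the convergence is almost sure, so $\inf_nV(u_n)>-\infty$. Take $v_n\to u$ from Proposition 3.4. By concavity, $V(v_n)\ge\inf_{k\ge n}f_k$, and hence $V(u)\ge f$. Closedness also shows that a finite $\pi(\xi)$ is attained.

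*Step 2. A first dual element.* By Theorem 3.2 there is a control measure. Multiplying its density by a multiple of $1/(1+|\xi|)$, we obtain a control measure $\bar P$ with $\xi\in L^1(\bar P)$. The set $\mathcal C_1=\mathcal C\cap L^1(\bar P)$ is convex, closed in $L^1(\bar P)$ and bounded above in probability. It contains $V(u)$ for all $u\in\mathcal S$.

Yan's theorem gives $Q_1\sim\bar P$ with bounded density and $\alpha(Q_1)<\infty$. By Lemma 3.3, $\mathcal D\ne\varnothing$ and the supremum in (4.1) exceeds $-\infty$.

*Step 3. The lower bound.* Let $x+V(u)\ge\xi$, and let $(Q,Z)\in\mathcal D$ with $\xi\in L^1(Q)$. Lemmas 3.5 and 3.3 give

$$E_Q[\xi]-x\le\alpha(Q)\le\tfrac12E_Q|Z|_*^2 .$$

*Step 4. The upper bound.* Let $x<\pi(\xi)$, so that $\xi-x\notin\mathcal C_1$. Separate this point strictly from $\mathcal C_1$. The separating functional is nonnegative, since $\mathcal C_1$ contains all nonpositive integrable variables. After normalization it is a probability measure $Q_0$ with bounded density relative to $\bar P$, and $E_{Q_0}[\xi]-\alpha(Q_0)>x$.

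Since $\alpha$ is convex, the same inequality holds for $Q=(1-\varepsilon)Q_0+\varepsilon Q_1$ when $\varepsilon>0$ is small. This $Q$ is a control measure, and Lemma 3.3 provides $Z$. $\square$

An *arbitrage* is a strategy $u\in\mathcal A$ with $V(u)\ge0$ and $P[V(u)>0]>0$. Because gains cannot be scaled freely, a viable market may admit arbitrage of limited size.

**Corollary 4.2.** *Let $S$ be viable. There is no arbitrage if and only if, for every $B\in\mathcal F$ with $P[B]>0$ and every $\varepsilon>0$, some $(Q,Z)\in\mathcal D$ satisfies $\frac12E_Q|Z|_*^2<\varepsilon Q[B]$.*

*Proof.* By attainment, an arbitrage exists if and only if $\pi(\varepsilon1_B)\le0$ for some such $B$ and $\varepsilon$. Apply (4.1). $\square$

**Theorem 4.3.** *Let $S$ be viable and $\xi\in L^0$. Let $U:\mathbb R\to[-\infty,\infty)$ be concave, nondecreasing, upper semicontinuous and not constant. Suppose that $\{U(\xi+V(u))^+:u\in\mathcal A\}$ is uniformly integrable and that*

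$$\sup_{u\in\mathcal A}E[U(\xi+V(u))]>-\infty .$$

*Then the supremum is attained. The maximizer is unique if $U$ is strictly increasing on $\{U>-\infty\}$.*

The integrability assumption holds if $U$ is bounded above, or if $E[U(\xi+\frac12|S|_*^2)^+]<\infty$.

*Proof.* Let $(u_n)$ be a maximizing sequence with finite values. There are $a\in\mathbb R$ and $b>0$ with $U(x)\le a+bx$, so $bx^-\le|a|+U(x)^-$. Hence $(\xi+V(u_n))^-$ is bounded in $L^1$. By Lemma A1.1 of [6] and Fatou's lemma, convex combinations of these negative parts converge almost surely to a finite limit.

The corresponding combinations of the $u_n$ satisfy the hypothesis of Proposition 3.4. We obtain $v_n\to u$ in $\mathcal A$, and $(v_n)$ is still maximizing by concavity. Along a subsequence, $V(v_n)\to V(u)$ almost surely. Upper semicontinuity and Fatou's lemma show that $u$ is optimal. Uniqueness follows from (3.2). $\square$

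**Remark 4.4.** Optimal liquidation is included whenever the energy is nonnegative on all step functions. Fix a deterministic step rate $u^0$ that liquidates the initial position. The proceeds of $u^0+u$ equal those of $u^0$ plus the profit of $u$ for the price $S+(A+A^*)u^0$. By the Cauchy–Schwarz inequality and Theorem 3.2, this price is viable whenever $S$ is.

### 4.2. Singular kernels

From now on $d=1$ and $(Au)_t=\int_0^tG(t-s)u_s\,ds$, where

**(Con)** $\ G:(0,T]\to[0,\infty)$ is convex, nonincreasing, integrable and not constant.

By Theorem 3.2, the criteria below apply componentwise to cross-impact kernels $G(t)\Lambda$ with $\Lambda$ symmetric and positive definite.

The kernel $G_0=(G-G(T))1_{(0,T]}$ gives the same energy on $D$ as $G$. By convexity, $G_0(t)=\int(y-t)^+\mu(dy)$ for a nonzero measure $\mu$ on $(0,T]$ with $\int y^2\mu(dy)<\infty$. We use $G_0$ to define the energy of an arbitrary step function, extended by zero outside $[0,T]$:

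$$\|u\|^2=\iint G_0(|t-s|)u_su_t\,ds\,dt=\int\mu(dy)\int_{\mathbb R}\Big(\int_t^{t+y}u_s\,ds\Big)^2dt.\tag{4.2}$$

For $u\in D$, the integral over $\mathbb R$ equals $\|X_{\cdot+y}-X\|_{L^2}^2$. Since $X$ vanishes outside $[0,T]$, each $X_t$ is a sum of $\lceil T/y\rceil$ increments of length $y$. Therefore

$$\|X\|_{L^2}\lesssim\|u\|,\tag{4.3}$$

and (Pos) holds. For $t\le T$ put

$$m(t)=\int(y\wedge t)^2\mu(dy)=2\int_0^tr|G'(r)|\,dr=2\int_0^tG(r)\,dr-2tG(t).$$

We consider the condition

**(Sng)** $\ \displaystyle\limsup_{t\downarrow0}\frac{tG(t)}{\int_0^tG(r)\,dr}<1$.

Equivalently, $tG(t)\le c\,m(t)$ for some $c$ and all small $t$. The condition forces $G(0+)=\infty$. For $G(t)=t^{-\gamma}$ the ratio equals $1-\gamma$.

**Theorem 4.5.** *Let $G$ satisfy (Con) and (Sng), and let $S$ be adapted and càdlàg. Then there are $u_n\in\mathcal S$ such that, almost surely,*

$$V(u_n)^-\to0,\qquad\text{and}\qquad V(u_n)\to+\infty\ \text{ on }\{|S|_*=\infty\}.$$

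*Moreover, with $S^*=\sup_t|S_t|$, the following are equivalent.*

1. *$S$ is viable.*
2. *$|S|_*<\infty$ almost surely.*
3. *For some $Q\sim P$ with $S^*\in L^2(Q)$ there is a consistent $Z$ with $E_Q|Z|_*^2<\infty$.*

Condition (2) does not involve the filtration. Under (Sng), no additional information can therefore destroy viability.

*Proof.* *Step 1. Cutting off the past.* We show that there is a constant $\kappa$ such that

$$\|1_{(t,T]}u\|\le\kappa\|u\|\quad\text{for all }t\text{ and all step functions }u.\tag{4.4}$$

Consider

$$F(\omega)=\int_0^\infty G_0(t)e^{-i\omega t}dt=\int\frac{1-e^{-i\omega y}-i\omega y}{\omega^2}\,\mu(dy).$$

Put $\ell=1/|\omega|$, $n(\ell)=\int_{y\le\ell}y^2\mu(dy)$ and $p(\ell)=\ell\int_{y>\ell}y\,\mu(dy)$. The elementary bounds for sine and cosine give

$$\operatorname{Re}F\ge n(\ell)/3,\qquad|\operatorname{Im}F|\le n(\ell)/6+2p(\ell).$$

Let $r=\ell/(2c+2)$. For $\ell$ below some $\ell^\circ>0$, condition (Sng) yields

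$$r\int_{y>\ell}(y-r)\,\mu(dy)\le rG(r)\le c\,m(r)\le c\,n(\ell)+c\,r^2\mu((\ell,\infty)).$$

Since $(1+c)r=\ell/2$, it follows that $p(\ell)\le4c(c+1)n(\ell)$. For $\ell\ge\ell^\circ$ we have $p(\ell)\le\int y^2\mu(dy)$ and $n(\ell)\ge n(\ell^\circ)>0$, the latter because $G$ is unbounded. Hence $|F|\le\kappa\operatorname{Re}F$ for some $\kappa$.

Now define

$$B(u,v)=\iint_{s<t}G_0(t-s)u_tv_s\,ds\,dt=\frac1{2\pi}\int F\,\hat v\,\overline{\hat u}\,d\omega .$$

Then $\|u\|^2=2B(u,u)=\frac1\pi\int\operatorname{Re}F\,|\hat u|^2d\omega$, so $|B(u,v)|\le\frac\kappa2\|u\|\|v\|$. For $v=1_{(t,T]}u$ we have $B(u,v)=B(v,v)=\frac12\|v\|^2$. This proves (4.4).

*Step 2. The cost of liquidation.* Let $\varphi(\ell)=\int y^2/(\ell+y)\,\mu(dy)$. This function is continuous and strictly decreasing, and $\varphi(0+)=\infty$.

Suppose that $v$ is supported in an interval of length $\ell$. Then $t\mapsto\int_t^{t+y}v\,ds$ is supported in an interval of length $\ell+y$ and has integral $y\int v\,dt$. By (4.2) and the Cauchy–Schwarz inequality,

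$$\Big(\int v\,dt\Big)^2\le\|v\|^2/\varphi(\ell).\tag{4.5}$$

For the uniform probability density $e$ on such an interval, (4.2) gives $\|e\|^2\le\int y\,(1\wedge\frac y\ell)\,\mu(dy)\le2\varphi(\ell)$.

Define $\ell_j\downarrow0$ by $\varphi(\ell_j)=2^j\varphi(T)$ for $j\ge0$. Let $e_j$ be the uniform probability density on $(T-\ell_{j+1},T]$. Then $\|e_j\|^2\le4\varphi(\ell_j)$. Consequently,

$$\Big\|\Big(\int v\,dt\Big)e_j\Big\|\le2\|v\|\quad\text{if }v\text{ is supported in }[T-\ell_j,T].\tag{4.6}$$

*Step 3. From clairvoyant to adapted strategies.* Let $Q\ll P$ satisfy $S^*\in L^2(Q)$ and $\alpha(Q)<\infty$. We claim that $E_Q|S|_*^2<\infty$.

Let $w=\sum_{i\le N}c_ih_i$ with bounded $\mathcal F$-measurable coefficients. Fix a grid $0=t_0<\dots<t_n=T$. For $k<n$ let $w_k$ be the martingale differences of $E_Q[w\mid\mathcal F_{t_k}]$, with $w_0=E_Q[w\mid\mathcal F_0]$. Let $j(k)$ be the index $j$ with $T-\ell_j\le t_k<T-\ell_{j+1}$. Set

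$$v_k=1_{(t_k,T]}w_k,\qquad x_k=\int v_k\,dt,\qquad u=\sum_{k<n}\big(v_k-x_ke_{j(k)}\big).$$

The $k$-th summand of $u$ is $\mathcal F_{t_k}$-measurable with values in $D_{t_k}$, so $u\in\mathcal S$. It is a deterministic linear image of $w_k$, so the summands are orthogonal in $L^2(Q;\mathcal H)$. By (4.4) and (4.6),

$$E_Q\|u\|^2\le9\kappa^2\sum_kE_Q\|w_k\|^2\le9\kappa^2E_Q\|w\|^2 .$$

The $x_k$ are orthogonal in $L^2(Q)$, and $|\int Se_j\,dt|\le S^*$. By (4.4) and (4.5),

$$\Big|E_Q\sum_kx_k\int Se_{j(k)}\,dt\Big|\le\|S^*\|_{L^2(Q)}\sum_j\Big(\sum_{k:\,j(k)=j}E_Qx_k^2\Big)^{1/2}\le\kappa\|S^*\|_{L^2(Q)}\big(E_Q\|w\|^2\big)^{1/2}\sum_j\varphi(\ell_j)^{-1/2}.$$

The last series converges. Together with (3.6), these estimates show that $\bar w=\sum_kv_k$ satisfies

$$E_Q\int S\bar w\,dt\le C\big(E_Q\|w\|^2\big)^{1/2},\tag{4.7}$$

where $C$ depends neither on $w$ nor on the grid.

Let $\tau(t)=t_k$ for $t\in(t_k,t_{k+1}]$. Then $\bar w_t=E_Q[w_t\mid\mathcal F_{\tau(t)}]$. Since $S$ is adapted,

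$$E_Q\int S_t\bar w_t\,dt=E_Q\int S_{\tau(t)}w_t\,dt+E_Q\int(S_t-S_{\tau(t)})\bar w_t\,dt.$$

As the mesh tends to zero, this converges to $E_Q\int Sw\,dt$ by dominated convergence. Thus (4.7) holds with $w$ in place of $\bar w$.

Choose $c_i$ to be $\int Sh_i\,dt$ truncated at $\pm L$. Then $\|w\|^2\le\int Sw\,dt$, and hence $E_Q\|w\|^2\le C^2$. Letting $L,N\to\infty$ and using (3.1) proves the claim.

*Step 4. Separation.* Choose $P'\sim P$ with $S^*\in L^2(P')$. Put $\Gamma=\{|S|_*=\infty\}$ and

$$K=\{f\in L^1(P'):f\le V(u)\text{ for some }u\in\mathcal S\}.$$

Suppose that $n1_\Gamma$ is not in the $L^1(P')$-closure of the convex set $K$. As in the proof of Theorem 4.1, there is then a probability measure $Q$ with bounded density relative to $P'$ such that $nQ[\Gamma]>\alpha(Q)\ge0$. Step 3 gives $Q[\Gamma]=0$, a contradiction.

We can therefore choose $u_n\in\mathcal S$ with $E_{P'}[(n1_\Gamma-V(u_n))^+]\le2^{-n}$. This sequence has the asserted properties, and (1)⇒(2) follows.

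The implication (2)⇒(1) follows from $V\le\frac12|S|_*^2$. For (2)⇒(3), take $Z=S$ and any $Q\sim P$ under which $S^*$ and $|S|_*$ are square integrable. Finally, (3)⇒(2) follows from Lemma 3.3 and Step 3. $\square$

The next result shows that (Sng) is sharp.

**Theorem 4.6.** *Let $G(t)=\int_{[0,\infty)}e^{-\rho t}\nu(d\rho)$ for a positive measure $\nu$. Assume that $G$ is not constant and that $G(t)=O(t^{-\gamma})$ as $t\downarrow0$ for some $\gamma<1$. If (Sng) fails, then on a suitable probability space there is a continuous adapted viable price with $|S|_*=\infty$ almost surely.*

*Proof.* Put

$$g(\omega)=\int\frac{2\rho}{\rho^2+\omega^2}\,\nu(d\rho),\qquad\psi(\omega)=\omega^2g(\omega),\qquad\Theta(\lambda)=\int_\lambda^\infty\frac{d\omega}{\psi(\omega)}.$$

For $u\in D$ we have $2\pi\|u\|^2=\int g|\hat u|^2d\omega=\int\psi|\hat X|^2d\omega$. On $(0,\infty)$, $g$ decreases and $\psi$ increases. Hence $\sqrt\psi$ is subadditive, and

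$$g(\omega)\ge g(\lambda)\frac{\lambda^2}{\lambda^2+\omega^2}.\tag{4.8}$$

Both $m(t)$ and $g(1/t)$ are comparable to $\int(\rho t^2\wedge\rho^{-1})\,\nu(d\rho)$. In particular, $g(\lambda)\lesssim\lambda^{\gamma-1}$ for large $\lambda$.

*Step 1. Choice of frequencies.* We claim that $\limsup_{\lambda\to\infty}\lambda g(\lambda)\Theta(\lambda)=\infty$. Otherwise, for some $C$ and all large $\lambda$,

$$\frac1{\lambda g(\lambda)}\le\Theta(\lambda)\le\frac C{\lambda g(\lambda)}=-C\lambda\Theta'(\lambda),$$

where the first inequality holds because $g$ decreases. Thus $\lambda^{1/C}\Theta(\lambda)$ is eventually nonincreasing. In terms of $m$, there is $r_0>0$ with

$$\frac{m(r)}r\lesssim\Big(\frac tr\Big)^{1/C}\frac{m(t)}t,\qquad t\le r\le r_0 .$$

Since $|G'(r)|\,dr=dm(r)/(2r)$, integration by parts gives

$$G(t)\lesssim1+\int_t^{r_0}\frac{m(r)}{r^2}\,dr\lesssim\frac{m(t)}t .$$

This is (Sng), a contradiction.

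*Step 2. An upper bound for adapted gains.* Let $W$ be a Brownian motion and $\lambda\ge2$. Consider the price $R_t=\int_0^te^{-\lambda(t-r)}dW_r$. Put

$$Z_t=\int_0^Te^{-\lambda|t-r|}dW_r,\qquad Y_r=\int_0^re^{-\lambda(r-t)}u_t\,dt .$$

For $u\in\mathcal S$, the stochastic Fubini theorem gives $\int Ru\,dt=\int Zu\,dt-\int Y\,dW$. By (3.1), Plancherel's theorem and (4.8),

$$E|Z|_*^2\le\frac T{2\pi}\int\frac{4\lambda^2\,d\omega}{(\lambda^2+\omega^2)^2g(\omega)}\le\frac{2T}{\lambda g(\lambda)},\qquad\int Y^2dr\le\frac{\|u\|^2}{\lambda^2g(\lambda)}.$$

Hence $E|\int Ru\,dt|\lesssim(\lambda g(\lambda))^{-1/2}$ whenever $\|u\|\le1$.

*Step 3. A lower bound for clairvoyant gains.* By (3.1), $E|R|_*^2=\int|k_r|_*^2\,dr$, where $k_r(t)=e^{-\lambda(t-r)}1_{\{t>r\}}$. For $L>\lambda$ put

$$f(x)=\int_\lambda^L\frac{\cos(\omega x)}{\psi(\omega)}\,d\omega,\qquad\theta=f(0).$$

Then $|f|\le\theta$ and $\int(1+\psi)|\hat f|^2d\omega\lesssim\theta$. Fix a smooth function $0\le\chi\le1$, supported in $[-T/4,T/4]$ and equal to one on $[-T/8,T/8]$.

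For $r\in[T/4,3T/4]$ let $X=(\chi f)(\cdot-r)$. Its derivative $X'$ is an $L^2$-limit of elements of $D$. Subadditivity of $\sqrt\psi$ and Young's convolution inequality give $\|X'\|^2\lesssim\theta$.

For $\omega\ge\lambda$ we have $\lambda\int_0^\infty e^{-\lambda x}\cos(\omega x)\,dx\le\frac12$. Therefore, for large $\lambda$,

$$-\int k_rX'\,dt=\theta-\lambda\int_0^\infty e^{-\lambda x}\chi(x)f(x)\,dx\ge\theta\big(\tfrac12-e^{-\lambda T/8}\big)\ge\frac\theta4 .$$

Thus $|k_r|_*^2\gtrsim\theta$. Letting $L\to\infty$ gives $E|R|_*^2\gtrsim\Theta(\lambda)$.

*Step 4. Superposition.* Choose large $\lambda_j$ with $\lambda_jg(\lambda_j)\Theta(\lambda_j)\ge4^j$. Let $R^j$ be the corresponding processes, driven by independent Brownian motions, and put

$$S=\sum_ja_jR^j,\qquad a_j=2^{-j}\big(\lambda_jg(\lambda_j)\big)^{1/2}.$$

The standard bound $E\sup_t|R^j_t|\lesssim(\log\lambda_j/\lambda_j)^{1/2}$ and the decay of $g$ show that the series converges uniformly almost surely. By Step 2 and Theorem 3.2, $S$ is viable. By Step 3 and independence, $E|S|_*^2=\infty$.

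Let $\Sigma_N$ be the covariance matrix of the centered Gaussian vector $(\int Sh_i\,dt)_{i\le N}$. Then

$$E\big[e^{-|S|_*^2}\big]\le\det(1+2\Sigma_N)^{-1/2}\le(1+2\operatorname{tr}\Sigma_N)^{-1/2}\longrightarrow0 .$$

Hence $|S|_*=\infty$ almost surely. $\square$

### 4.3. Kernels of a given order

A kernel satisfying (Con) has *order* $s\in(0,1)$ if it is twice continuously differentiable near zero with $G''(t)\asymp t^{2s-3}$. It has *order one* if $G'(0+)$ is finite.

| Kernel | Order |
|---|---|
| $t^{-\gamma}$, $0<\gamma<1$ | $(1-\gamma)/2$ |
| $\log(T/t)$ | $1/2$ |
| $T^\beta-t^\beta$, $0<\beta<1$ | $(1+\beta)/2$ |
| $e^{-\rho t}$, $(1+t)^{-\gamma}$ | $1$ |

**Lemma 4.7.** *Let $G$ have order $s\in(0,1]$, and let $0<L\le T$. A function $z\in L^2(0,L)$ belongs to $W^{s,2}(0,L)$ if and only if $|\int_0^Lzh\,dt|\lesssim\|h\|$ for all $h\in D$ that vanish outside $[0,L]$. For $s=1$ we also have $\|h\|\asymp\|X\|_{L^2}$, where $X$ is the position of $h$.*

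*Proof.* If $s<1$, then $\mu$ has a density comparable to $y^{-1-2(1-s)}$ near zero and is finite away from zero. If $s=1$, then $\mu$ is finite. In both cases (4.2) and (4.3) give

$$\|h\|^2\asymp\int(1+\omega^2)^{1-s}|\hat X|^2d\omega .$$

Since $|\hat X|^2\le T\|X\|_{L^2}^2$, the frequencies $|\omega|\le1/T$ carry less than half of $\int|\hat X|^2d\omega$. Hence $\|h\|^2\asymp\int(1+\omega^2)^{-s}|\hat h|^2d\omega$.

By the Hahn–Banach theorem, the stated bound holds if and only if $z$ differs by a constant from the restriction of a function in $W^{s,2}(\mathbb R)$. Constants are such restrictions too. $\square$

**Corollary 4.8.** *Let $G$ have order $s<1/2$. An adapted càdlàg price is viable if and only if its paths lie in $W^{s,2}(0,T)$ almost surely.*

*Proof.* We have $tG(t)\asymp m(t)\asymp t^{2s}$, so (Sng) holds. Apply Theorem 4.5 and Lemma 4.7. $\square$

For order one the answer depends on the filtration.

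**Theorem 4.9.** *Let $G$ have order one. A continuous adapted price $S$ is viable if and only if*

$$S=S_0+\int_0^\cdot b_t\,dt+M,\qquad\langle M\rangle=\int_0^\cdot\sigma_t^2\,dt,$$

*where $M$ is a continuous local martingale and, almost surely, $\int b^2dt<\infty$ and $\operatorname{ess\,sup}_t\sigma_t^2<\infty$.*

*Proof.* By Lemma 4.7 and Theorem 3.2 we may assume $\|u\|=\|X\|_{L^2}$.

If $S$ has the stated form and $\|u\|\le1$, then $I(u)=\int Xb\,dt+\int X\,dM$. The first term is at most $\|b\|_{L^2}$ in absolute value. The second has quadratic variation at most $\operatorname{ess\,sup}\sigma^2$. Both are therefore bounded in probability, and $S$ is viable.

Now let $S$ be viable.

*Step 1. The semimartingale property.* Let $Y$ be a bounded elementary predictable process on a deterministic grid. The positions $\varepsilon^{-1}\int_{t-\varepsilon}^tY_r1_{[0,T-\varepsilon]}(r)\,dr$ come from simple strategies of norm at most $\|Y\|_{L^2}$. Their gains converge to $\int Y\,dS$ as $\varepsilon\downarrow0$. By (3.4),

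$$P\Big[\Big|\int Y\,dS\Big|>\lambda\Big]\le P[\|Y\|_{L^2}>r]+\delta(\lambda/r).\tag{4.9}$$

In particular, the integrals with $|Y|\le1$ are bounded in probability. By the Bichteler–Dellacherie theorem [7, VIII.80], $S$ is a semimartingale. Write $S=S_0+B+M$, with $B$ continuous of finite variation and $M$ a continuous local martingale.

*Step 2. Separating drift and volatility.* Let $\mathcal Y$ be the set of bounded predictable $Y$ with $\int Y^2dt\le1$. Approximation by elementary processes and (4.9) with $r=2$ show that the integrals $\int Y\,dS$, $Y\in\mathcal Y$, are bounded in probability.

The set $\mathcal Y$ is stable under multiplication by predictable processes bounded by one. By stopping, the running maxima of $N=\int_0^\cdot Y\,dS$ are bounded in probability. Stop $N$ when $|N|$ reaches a large level and use $[N]_T=N_T^2-2\int NY\,dS$. It follows that $[N]_T=\int Y^2d\langle M\rangle$ is bounded in probability.

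Hence so are $\int Y\,dM$ and $\int Y\,dB$. Multiplying $Y$ by a predictable sign, so is $\int|Y||dB|$.

*Step 3. Choice of integrands.* Let $\Gamma$ be a predictable $P\otimes dt$-null set carrying the singular parts of $|dB|$ and $d\langle M\rangle$. The choice $Y=n1_\Gamma$ shows that these parts vanish. So $dB=b\,dt$ and $d\langle M\rangle=\sigma^2dt$ with predictable $b$ and $\sigma$.

Take $Y=c^{-1}(|b|\wedge n)$, switched off when $\int_0^tY^2dr$ reaches one. If that level is reached, then $\int|Yb|\,dt\ge c$. Letting $n\to\infty$ and then $c\to\infty$ gives $\int b^2dt<\infty$ almost surely.

Finally, take $Y=\varepsilon^{-1/2}1_{\{\sigma^2>c\}}$, switched off in the same way. If $\{t:\sigma_t^2>c\}$ has measure at least $\varepsilon$, then $\int Y^2\sigma^2dt\ge c$. Letting $\varepsilon\downarrow0$ and then $c\to\infty$ gives $\operatorname{ess\,sup}\sigma^2<\infty$ almost surely. $\square$

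**Theorem 4.10.** *Let $G$ have order $s\in(0,1]$, and let $S$ be a fractional Brownian motion with Hurst index $H\in(0,1)$ in its augmented natural filtration. Then $S$ is viable if and only if $H=1/2$ or $H>s$.*

*Proof.* If $H=1/2$, then $P$ is a control measure by (4.3) and the Itô isometry. If $H>s$, then

$$E\iint\frac{|S_x-S_y|^2}{|x-y|^{1+2s}}\,dx\,dy=\iint|x-y|^{2H-2s-1}dx\,dy<\infty ,$$

so $|S|_*<\infty$ by Lemma 4.7 and $S$ is viable.

Now suppose that $H\ne1/2$ and that $S$ is viable. The case $s=1$ is excluded by Theorem 4.9, since $S$ is not a semimartingale. Let $s<1$. By [21, Section 5.1.3], $S_t=\int_0^tK(t,r)\,dW_r$ for a Brownian motion $W$ generating the same filtration, where

$$\partial_tK(t,r)=c_H(t/r)^{H-1/2}(t-r)^{H-3/2},\qquad c_H\ne0.$$

Let $h\in D$ vanish outside $[0,T/2]$ and satisfy $\|h\|\le1$. For a partition $(r_k)$ of $[T/4,T/2]$ put

$$u=\sum_k(W_{r_{k+1}}-W_{r_k})\,h(\cdot-r_{k+1}).$$

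Then $E\|u\|^2\le T/4$. The rate $u$ agrees with a simple strategy outside a set of arbitrarily small probability, so (3.4) applies to it. The gains $I(u)$ are therefore bounded in probability, uniformly in $h$ and in the partition.

These gains are polynomials of degree two in Gaussian variables, so their $L^4$-norm is at most three times their $L^2$-norm [16, Theorem 5.10]. By the Paley–Zygmund inequality they are bounded in $L^2$. As the mesh tends to zero,

$$E[I(u)]\longrightarrow-\int_0^{T/2}\bar K(x)h(x)\,dx,\qquad\bar K(x)=\int_{T/4}^{T/2}K(r+x,r)\,dr .$$

Lemma 4.7 gives $\bar K\in W^{s,2}(0,T/2)$. The derivative $\bar K'$ has constant sign, and $|\bar K'(x)|\asymp x^{H-3/2}$. Hence

$$\infty>\int_0^{T/4}\!\!\int_x^{2x}\frac{|\bar K(y)-\bar K(x)|^2}{(y-x)^{1+2s}}\,dy\,dx\gtrsim\int_0^{T/4}x^{2H-2s-1}dx ,$$

which forces $H>s$. $\square$
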